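# Short Witnesses for One-Counter Automata with Disequality Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit reachability in one-counter automata with binary updates and with tests that forbid individual counter values. Chistikov, Leroux, Sinclair-Banks, and Waldburger placed this problem in $\mathsf{coNP}^{\mathsf{NP}}$, and in $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$ when equality tests are also allowed, by constructing invariants that certify non-reachability. We give a shorter, elementary proof of both bounds, which in fact shows that both problems are in $\mathsf{NP}$ and hence $\mathsf{NP}$-complete.

The proof certifies reachability directly. We slide a loop of a run upwards until it is about to violate a test. This can happen at only quadratically many configurations, and shortcuts through them compress the run to an expression of polynomial size.

## 1 Introduction

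The cost of analysing an automaton with one counter depends on what it may ask about that counter. With numbers in binary, reachability is $\mathsf{NP}$-complete for tests $x=k$ [5] and $\mathsf{PSPACE}$-complete once tests $x\le k$ are allowed [4]. Disequality tests, $x\neq k$, lie between the two. They arise in model checking flat Freeze LTL [6] and express the *else* branch of a comparison with a constant.

A disequality test removes just one configuration. Nevertheless, it obstructs the usual way of compressing a run, which is to reorder its cycles: moving a cycle shifts part of the run, possibly onto a forbidden value. Almagor et al. [1] showed that coverability with disequality tests is in $\mathsf P$ and left reachability open. To our knowledge, the best upper bounds so far are those of Chistikov et al. [3]: $\mathsf{coNP}^{\mathsf{NP}}$ with disequality tests, and $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$ with both kinds of test. Both classes contain $\mathsf{NP}$, so both bounds follow from the next theorem.

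**Theorem 1.1.** *Reachability in one-counter automata with equality and disequality tests is in $\mathsf{NP}$.*

The problem is $\mathsf{NP}$-hard even without tests [5], so this bound is tight.

**Contributions.** The certificate is a run, written with binary exponents nested at most two deep. For an automaton with $n$ states, it comes from three observations.

1. A stretch of a run that avoids certain *pump states* can be reordered safely (Section 5).
2. If pumping is always eventually stopped by a test, the run can be rerouted through at most $n^2$ *hubs*, with a short expression between consecutive hubs (Section 6).
3. Between a configuration that can be pumped up forever and one that can be reached from arbitrarily high, tests are irrelevant (Section 7).

The second observation is the new one, and it replaces the invariant machinery of [3]. The proof needs no separators, no analysis of strongly connected components, and no algorithm for boundedness or for finding optimal cycles. Its only external ingredients are two classical facts about integer programming, stated in Section 4.

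## 2 Related Work

**Disequality tests.** The proof in [3] combines a forward and a backward invariant, each only partly inductive. It uses the polynomial-time boundedness algorithm of [1] as a subroutine. We invoke no result from either paper, but borrow ideas from both. Lemma 5.2 is a version of the "pessimistic reachability" argument of [3], which splits a run where it jumps over a forbidden value. Lemma 6.1 is a version of the count of "bounded chains" in [1].

The closest precedent for hubs is the normal form of Lechner et al. [6]. It gathers the iterations of each simple cycle, using the fact that few configurations can obstruct the resulting shift. Here we shift a closed loop repeatedly, in order to reach such an obstruction.

**Compressed paths.** Rotating a positive cycle (Lemma 5.1), lifting a path (Lemma 7.1), and splitting a run into three parts (Proposition 7.2) go back to Haase et al. [5]. Lifting was adapted to disequality tests in [3]. Lemma 4.2 is standard, and our proof follows Blondin et al. [2].

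## 3 OCA with Equality and Disequality Tests

We use the model of [3]. A *one-counter automaton* (OCA) $\mathcal A=(Q,\Delta,\tau)$ has finitely many states $Q$ and finitely many transitions $\Delta\subseteq Q\times\mathbb Z\times Q$. Each state $q$ carries one constraint $\tau(q)$, which is $\mathtt{true}$, $x=g$, or $x\ne g$, with $g\in\mathbb N$. Numbers are written in binary.

Let $n=|Q|$, and let $M$ be the least positive integer bounding the absolute values of all updates and test constants. We write $\mathrm{poly}(X,Y,\dots)$ for a quantity bounded by a fixed polynomial in the total encoding length of $X,Y,\dots$.

**Paths and runs.** The *effect* $\mathsf{eff}(\pi)$ of a path $\pi$ is the sum of its updates. A cycle is *simple* if it repeats no state other than its common endpoint. A *configuration* is a pair $c=(q,x)\in Q\times\mathbb Z$. It is *valid* if $x\geq0$ and $x$ satisfies $\tau(q)$. We write $c+a$ for $(q,x+a)$.

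Following a path $\pi$ from $c$ produces a sequence of configurations, ending in some $d$. If all of them are valid, the sequence is a *run*, and we write $c\xrightarrow{\pi}d$, or just $c\xrightarrow{*}d$. All positions of a run except the first and last are *inner*.

The *reverse* OCA $\mathcal A^R$ has a transition $(q',-a,q)$ for each $(q,a,q')\in\Delta$, and the same constraints. Its runs are those of $\mathcal A$ read backwards.

**The reachability problem.**

> *Input:* An OCA $\mathcal A$ and valid configurations $\mathsf{src}$ and $\mathsf{trg}$.
>
> *Output:* Whether $\mathsf{src}\xrightarrow{*}\mathsf{trg}$.

## 4 Getting Familiar with Witnesses

An *expression* is a sequence of transitions and *powers* $(E)^k$, where $E$ is an expression denoting a cycle and $k\in\mathbb N$ is written in binary. It denotes the path obtained by expanding the powers, and its *size* is its encoding length. It is *flat* if no power occurs inside another.

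A *witness* for $c\xrightarrow{*}d$ is an expression with powers nested at most two deep whose path gives a run from $c$ to $d$.

Witnesses can be concatenated and reversed. A flat expression can also be cut, at any position of its path, into two flat expressions that are larger by at most a constant factor. Indeed, a cut inside a power $(\alpha\beta)^k$ gives $(\alpha\beta)^i\alpha$ and $\beta(\alpha\beta)^{k-i-1}$.

We use the following two facts.

- **(IP1)** For a fixed number of variables, solvability of a system of linear inequalities over $\mathbb Z$ is decidable in polynomial time [7]. We need only two variables.
- **(IP2)** If a system of linear equations with integer coefficients has a solution over $\mathbb N$, then it has one whose bit length is polynomial in that of the system [8].

They give two routine lemmas, proved in Appendix A.

**Lemma 4.1 (Checking).** *Given $\mathcal A$, configurations $c,d$, and an expression $E$, one can decide in polynomial time whether $E$ is a witness for $c\xrightarrow{*}d$.*

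**Lemma 4.2 (Flattening).** *For every path $\pi$ there is a flat expression of size $\mathrm{poly}(\mathcal A,\mathsf{eff}(\pi))$ whose path has the same endpoints and effect as $\pi$ and visits only states that $\pi$ visits.*

Flattening ignores validity, which we must establish each time we use it.

> Until Section 7.2, the automaton $\mathcal A$ has no equality tests.

## 5 Quiet Reachability

Call $p$ a *pump state* if some simple cycle from $p$ to $p$ has positive effect and no prefix of negative effect. Fix one such cycle $\gamma_p$ for each pump state $p$. The choice is arbitrary and never has to be computed.

**Lemma 5.1.** *Every cycle of positive effect visits a pump state.*

*Proof.* The cycle decomposes into simple cycles, one of which has positive effect. Write that one as $\alpha\beta$, where $\alpha$ is a prefix of least effect. By minimality, every prefix of $\beta$ has nonnegative effect, and for every prefix $\alpha'$ of $\alpha$ we have $\mathsf{eff}(\beta\alpha')\ge\mathsf{eff}(\beta\alpha)>0$. So $\beta\alpha$ starts at a pump state. ∎

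Thus, along a path that avoids pump states, *the successive counter values at any one state never increase*. Moreover, deleting cycles from such a path cannot decrease its effect, so that effect is at most $(n-1)M$.

A run is *quiet* if none of its inner configurations is at a pump state.

**Lemma 5.2.** *If there is a quiet run from $c$ to $d$, then $c\xrightarrow{*}d$ has a flat witness of size $\mathrm{poly}(\mathcal A,c)$.*

*Proof.* By the preceding bound, the counter never exceeds its initial value by more than $(n+1)M$.

Colour each inner position by its state and, if that state has a test $x\neq g$, by whether the counter is above or below $g$. There are at most $2n$ colours. Mark the first and last position of each colour. The unmarked inner positions form at most $4n$ maximal blocks.

Replace the path within each block by the expression from Lemma 4.2, and keep the $O(n)$ other transitions. The result is a flat expression of size $\mathrm{poly}(\mathcal A,c)$. Followed from $c$, it passes through the same marked configurations and ends in $d$. Its inner positions still avoid pump states.

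It remains to check that a configuration $(q,z)$ in a new block is valid. The state $q$ occurred at some position of the old block. The first and last positions of that position's colour lie before and after the block, respectively. Let $(q,z_1)$ and $(q,z_2)$ be their configurations. Values at $q$ never increase along the new inner path, so $z_1\ge z\ge z_2\ge0$. Since the two configurations have the same colour, the interval $[z_2,z_1]$ contains no value forbidden at $q$. ∎

## 6 Reachability through Trapped Configurations

A valid configuration $c$ at a pump state $p$ is *free* if $\gamma_p^k$ gives a run from $c$ for every $k$. Otherwise it is *trapped*, and its *top* is the configuration reached by the largest $k\geq0$ that gives a run. Configurations at other states are neither free nor trapped.

**Lemma 6.1.**

1. *There are at most $n^2$ tops.*
2. *Trapped configurations have counter value at most $M$.*
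3. *If two trapped configurations at $p$ have the same top, then the lower one reaches the higher one by $\gamma_p^k$ for some $k\le M$.*

*Proof.* From a top $(p,y)$, the cycle $\gamma_p$ does not give a run. It cannot make the counter negative, so some nonempty prefix $\alpha$ ends at a state with a test $x\ne g$, where $y+\mathsf{eff}(\alpha)=g$. Hence $y$ is determined by the pair $(p,\alpha)$, for which there are at most $n^2$ choices. Also $y\le g\le M$. This proves (1) and (2). For (3), the run from the lower configuration to the common top passes through the higher one after a whole number of iterations. ∎

### 6.1 Sliding a Loop to a Hub

A *hub* is a configuration $(q,\,g-\mathsf{eff}(\gamma_p))$, where $q$ has the test $x\ne g$ and $p$ is a pump state. There are at most $n^2$ hubs.

Lemma 6.1 compresses ascents between configurations with the same top. The next lemma, which is the heart of the proof, deals with descents.

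**Lemma 6.2 (Sliding).** *Let $c$ and $c'$ be trapped configurations with the same top, with $c'$ strictly below $c$. Let $E$ be a flat witness for $c\xrightarrow{*}c'$. Then there is a hub $h$ such that $c\xrightarrow{*}h$ and $h\xrightarrow{*}c$ have witnesses of size $\mathrm{poly}(\mathcal A,E)$.*

*Proof.* Let $p$ be the state of $c$, and put $\gamma=\gamma_p$ and $w=\mathsf{eff}(\gamma)$. By Lemma 6.1, $c'\xrightarrow{\gamma^k}c$ for some $1\le k\le M$. Let $\sigma$ be the flat expression $E\,\gamma^{k-1}$, which has effect $-w$. For $j\geq0$, consider the statement

$$c+jw\ \xrightarrow{\ \sigma\ }\ c+(j-1)w\ \xrightarrow{\ \gamma\ }\ c+jw. \tag{$S_j$}$$

Statement $S_0$ holds. If $S_1,\dots,S_j$ all hold, then $\gamma^j$ gives a run from $c$. This forces $j\le M$, because $c$ is trapped and its top has counter value at most $M$. So there is $J\le M$ such that $S_0,\dots,S_J$ hold and $S_{J+1}$ fails.

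The configurations in $S_{J+1}$ are those in $S_J$ raised by $w$. None has a negative counter, so one violates a disequality test. The corresponding configuration in $S_J$ is a hub $h$. Cut the flat expression $\sigma\gamma$ at that position into $\lambda_1$ and $\lambda_2$. Then

$$c\ \xrightarrow{\ \gamma^J\ }\ c+Jw\ \xrightarrow{\ \lambda_1\ }\ h\ \xrightarrow{\ \lambda_2\ }\ c+Jw\ \xrightarrow{\ \sigma^J\ }\ c .$$

The first arrow uses the second halves of $S_1,\dots,S_J$, and the last uses the first halves of $S_J,\dots,S_1$. Since $\sigma$ is flat, $\gamma^J\lambda_1$ and $\lambda_2\,\sigma^J$ are witnesses of the required size. ∎

**Example.** Take one state with the test $x\ne100$ and self-loops $+1$ and $-2$. The descent from $50$ to $48$ closes into the loop $50,48,49,50$, which slides up to $99,97,98,99$. Thus $50$ reaches the hub $99$ by $(+1)^{49}$ and is reached from it by $((-2)(+1))^{49}$. The descent from $4$ to $2$ leads to the same hub. This gives a short description of a run from $50$ to $4$, by way of $99$.

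### 6.2 Shortcuts through Hubs

**Proposition 6.3.** *If some run from $c$ to $d$ has no free inner configuration, then $c\xrightarrow{*}d$ has a witness of size $\mathrm{poly}(\mathcal A,c)$.*

*Proof.* A *hop* is a quiet run or a run as in Lemma 6.1(3). Cutting the given run at its inner visits to pump states yields a sequence

$$c=c_0,\ c_1,\ \dots,\ c_N=d$$

in which each term reaches the next by a hop and $c_1,\dots,c_{N-1}$ are trapped. Among all sequences with these two properties, choose one with $N$ least. Every hop starts at $c$ or at a counter value at most $M$. By Lemmas 5.2 and 6.1, it can therefore be replaced by a flat witness of size $\mathrm{poly}(\mathcal A,c)$.

Divide $c_1,\dots,c_{N-1}$ into consecutive groups of $2n^2+1$ terms, leaving at most $2n^2$ terms over. In each group, three terms have the same top. So the group contains $c_i$ and $c_j$ with the same top and $2\le j-i\le2n^2$. Here $c_j$ is strictly below $c_i$: otherwise a single hop would lead from $c_i$ to $c_j$, contradicting the choice of $N$.

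Apply Lemma 6.2 to the concatenation of the $j-i$ flat witnesses between them. It gives a detour

$$c_i\xrightarrow{*}h\xrightarrow{*}c_i$$

through a hub $h$, and both halves have witnesses of size $\mathrm{poly}(\mathcal A,c)$.

Insert one such detour for each group, and cut the resulting run at the hub of each detour. Every piece consists of at most $4n^2+1$ hops and at most two half-detours, so it has a witness of size $\mathrm{poly}(\mathcal A,c)$. As long as two cuts are at the same hub, discard the pieces between them. There are at most $n^2$ hubs, so at most $n^2+1$ pieces remain. Concatenate their witnesses. ∎

## 7 Combining the Two Directions

### 7.1 Witnesses for Arbitrary Runs

Call a configuration $d$ *co-free* if it is free in $\mathcal A^R$, with pump states and cycles chosen for that automaton. In this case $\mathcal A$ has a simple cycle $\delta$ of effect $-v<0$ such that $d+kv\xrightarrow{\delta^k}d$ for every $k$.

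**Lemma 7.1 (Lifting).** *If $c$ is free, $d$ is co-free, and $c\xrightarrow{*}d$, then $c\xrightarrow{*}d$ has a witness of size $\mathrm{poly}(\mathcal A,c,d)$.*

*Proof.* Let $\gamma$ be the cycle fixed at the state of $c$, with effect $w>0$, and let $\delta$ and $v$ be as above. Apply Lemma 4.2 to the path of a run from $c$ to $d$. This gives a flat expression $E$ of polynomial size, so the length $\ell$ of its path has polynomially many bits. For $m=(\ell+1)M+1$, we have

$$c\ \xrightarrow{\ \gamma^{mv}\ }\ c+mvw\ \xrightarrow{\ E\ }\ d+mvw\ \xrightarrow{\ \delta^{mw}\ }\ d .$$

The outer parts are runs by assumption. The middle part is a run because its counter values are at least $m-\ell M>M$, which is above every test. ∎

**Proposition 7.2.** *In an OCA without equality tests, whenever $c\xrightarrow{*}d$ holds, it has a witness of size $\mathrm{poly}(\mathcal A,c,d)$.*

*Proof.* Take a run from $c$ to $d$. Cut it at its first free configuration, or at its end if there is none. Cut the remaining suffix at its last co-free configuration, or at its start if there is none. This gives

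$$c\xrightarrow{*}e\xrightarrow{*}f\xrightarrow{*}d .$$

Proposition 6.3 applies to the first part in $\mathcal A$ and to the last part in $\mathcal A^R$. Both therefore have witnesses of polynomial size. In particular, $e$ and $f$ have polynomially many bits. Either the middle part is empty, or $e$ is free and $f$ is co-free, in which case Lemma 7.1 applies. ∎

### 7.2 Adding Equality Tests

*Proof of Theorem 1.1.* Let $\mathcal A$ have tests of both kinds, and suppose that $\mathsf{src}\xrightarrow{*}\mathsf{trg}$. A shortest run repeats no configuration. A state with an equality test has only one valid configuration, so this run visits such states at most $n$ times in total.

Removing these visits leaves at most $n+1$ runs of the OCA obtained by deleting the states with equality tests. Each endpoint of these runs is $\mathsf{src}$ or $\mathsf{trg}$, or is one step away from a removed configuration and so has counter value at most $2M$. Apply Proposition 7.2 to each of the runs, and join the witnesses by the at most $2n$ removed transitions. The result is a witness for $\mathsf{src}\xrightarrow{*}\mathsf{trg}$ of size $\mathrm{poly}(\mathcal A,\mathsf{src},\mathsf{trg})$.

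The algorithm guesses an expression of this size and checks it by Lemma 4.1. A witness denotes a run, so the algorithm accepts exactly the positive instances. ∎

## 8 Conclusions

Reachability in OCA with equality and disequality tests is $\mathsf{NP}$-complete. In particular, it lies in $\mathsf{coNP}^{\mathsf{NP}}$ and in $\mathsf{P}^{\mathsf{NP}^{\mathsf{NP}}}$, which recovers both bounds of [3]. The reason is that a test which stops a loop from sliding upwards also supplies a hub, and loops that meet the same hub are joined by a shortcut.

Nested powers enter the proof only through the descent $\sigma^J$ in Lemma 6.2. We leave open whether flat witnesses of polynomial size always exist.

## A Details for Section 4

*Proof of Lemma 4.1.* Check the nesting depth, and compute the endpoints and effects of all subexpressions bottom-up. Check that $E$ denotes a path with the endpoints and effect required by $c$ and $d$, and that $c$ is valid. Delete powers with exponent $0$.

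Now consider one occurrence of a transition in $E$, leading to a state $q$. It lies inside at most two powers, $(E_1)^{k_1}$ and $(E_2)^{k_2}$. For a missing power, take exponent $1$ and effect $0$. The counter values immediately after the executions of this occurrence are exactly

$$z=b+i_1\,\mathsf{eff}(E_1)+i_2\,\mathsf{eff}(E_2),\qquad 0\le i_1<k_1,\quad 0\le i_2<k_2 .$$

Here $b$ is the value after the first execution, which is obtained from the effects already computed.

Such a value is invalid exactly in the following cases:

- $z\le-1$;
- $\tau(q)$ is $x\ne g$, and $z=g$;
- $\tau(q)$ is $x=g$, and $z\le g-1$ or $z\ge g+1$.

Each possibility is an integer program in the two variables $i_1,i_2$. By (IP1), all of them can be tested, for all occurrences, in polynomial time. ∎

*Proof of Lemma 4.2.* Cut $\pi$ at the first visit to each state, obtaining at most $n$ pieces. Delete cycles from each piece until it repeats no state. What remains is a path $\pi_0$ of length less than $n^2$, with the same endpoints and the same set of states as $\pi$.

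The deleted transitions form a multiset in which every state has equal in-degree and out-degree. If this multiset is nonempty, it contains a simple cycle. Subtracting that cycle as often as possible preserves the balance and exhausts at least one transition. Repeating this, we find simple cycles $\beta_1,\dots,\beta_r$ on the states of $\pi$, with $r\le|\Delta|$, such that

$$k_1\,\mathsf{eff}(\beta_1)+\dots+k_r\,\mathsf{eff}(\beta_r)=\mathsf{eff}(\pi)-\mathsf{eff}(\pi_0)$$

has a solution over $\mathbb N$. By (IP2), it has a solution of bit length $\mathrm{poly}(\mathcal A,\mathsf{eff}(\pi))$. For that solution, insert each power $(\beta_i)^{k_i}$ into $\pi_0$ at a visit to the starting state of $\beta_i$. The resulting flat expression has the required properties. ∎
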